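# The sharp threshold and exact minimax power for testing degree-corrected mixed-membership networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let λ₁ and λ₂ be the two leading eigenvalues of the edge-probability matrix of a degree-corrected mixed-membership network. Jin, Ke and Luo showed that communities can be detected when |λ₂|/√λ₁ → ∞ and cannot be detected when |λ₂|/√λ₁ → 0. We show that the minimax threshold is exactly |λ₂|/√λ₁ = 1. This holds under severe degree heterogeneity, with no balance conditions, with bounded or growing degrees, and with a growing number of communities. When λ₁ → ∞, we also find the exact limiting minimax power at every value of the ratio. The optimal tests use debiased signed polygons of all orders.

## 1. The problem and previous results

We observe a symmetric n×n adjacency matrix $A$ with zero diagonal and independent entries $A_{ij}\sim\mathrm{Bernoulli}(\Omega_{ij})$, $i<j$. In the degree-corrected mixed-membership model,
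$$\Omega_{ij}=\theta_i\theta_j\,\pi_i^TP\pi_j .$$
Here $\theta_i>0$, each $\pi_i$ is a probability vector in $\mathbb R^K$, and $P$ is symmetric and nonnegative with unit diagonal. Let $\lambda_1\ge|\lambda_2|\ge\cdots$ be the eigenvalues of $\Omega$. The null hypothesis is $K=1$, that is, $\Omega=\theta\theta^T$ with $\theta$ unknown.

**General degree heterogeneity.** Jin, Ke and Luo [JKL] proved that their signed quadrilateral (SgnQ) test is consistent if $|\lambda_2|/\sqrt{\lambda_1}\to\infty$. They also proved lower bounds for $|\lambda_2|/\sqrt{\lambda_1}\to0$. They assume
$$\|\theta\|\to\infty,\qquad \theta_{\max}\to0,\qquad \|\theta\|^2\|\theta\|_1^{-1}\sqrt{\log\|\theta\|_1}\to0. \tag{1}$$
They also assume $\|P\|=O(1)$ and two balance conditions, which force $K=O(1)$. Jin, Ke, Turner and Zhang [JKTZ] extended the analysis to two severely unbalanced blocks, again for a diverging signal-to-noise ratio. To my knowledge, no sharp constant was known at this level of heterogeneity.

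**Sharp results in narrower models.**

- For an Erdős–Rényi null against two symmetric blocks, the threshold is the Kesten–Stigum value $\lambda_2^2=\lambda_1$. This is due to Mossel, Neeman and Sly [MNS] for bounded degrees and to Banerjee [B] for growing degrees.
- Banerjee and Ma [BM] found the optimal power in that problem for growing degrees. Mossel, Sly and Sohn [MSS] found it for a specified bounded-degree block model.
- Gulikers, Lelarge and Massoulié [GLM] reached the Kesten–Stigum threshold with degree correction. They assume two equal communities, bounded average degree and bounded i.i.d. weights.
- Stephan and Massoulié [SM] treat more general low-rank models spectrally, under degree and delocalization bounds.

## 2. Results

Let $L=\max_{k,l}P_{kl}\ge 1$. Fix any sequence $\delta_n\to0$ in $(0,1]$. Let $\mathcal D_n$ be the set of matrices $\Omega$ that have a representation with
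$$KL\,\theta_{\max}\le\delta_n. \tag{2}$$
This is our only regularity condition. Every sequence of models allowed in [JKL] satisfies it for some $\delta_n\to0$. For $\tau>0$ put
$$\mathcal N_n=\{\theta\theta^T:\theta_{\max}\le\delta_n\},\qquad 
\mathcal A_n(\tau)=\{\Omega\in\mathcal D_n:|\lambda_2|\ge\tau\sqrt{\lambda_1}\}.$$

### The statistics

For a matrix $X$ and $m\ge3$, let
$$C_m(X)=\sum_{i_1,\dots,i_m\text{ distinct}}X_{i_1i_2}X_{i_2i_3}\cdots X_{i_mi_1}.$$

For $I\subseteq\mathbb Z_m$, form a graph $G_I$ from the cycle on $\mathbb Z_m$ as follows. For each $j\in I$, delete the edge $\{j,j+1\}$, attach a new leaf to $j$, and attach another new leaf to $j+1$. Let $\mathrm{inj}(G_I)$ be the number of injective homomorphisms from $G_I$ into the observed graph. With $V=\mathbf 1^TA\mathbf 1$, define
$$U_m=\sum_{I\subseteq\mathbb Z_m}(-V)^{-|I|}\,\mathrm{inj}(G_I).$$
All our statistics are set to $0$ if $V=0$.

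If the leaves could be mapped without the injectivity constraint, this would be the signed polygon $C_m(A-A\mathbf 1\mathbf 1^TA/V)$ of [JKL]. The constraint removes the plug-in bias at every order.

**Theorem 1 (sharp threshold).**

(a) For even $m\ge4$, let $\psi_m$ reject when $U_m>5m^2\sqrt{1+C_m(A)}$. For every $\tau>1$,
$$\limsup_n\sup_{\mathcal N_n}\mathbb E\psi_m\le \frac2m,\qquad 
\limsup_n\sup_{\mathcal A_n(\tau)}\mathbb E(1-\psi_m)\le400\,m^4\tau^{-2m}.$$
Consequently, one sequence of tests has both errors tending to zero uniformly, for every fixed $\tau>1$.

(b) Let $\tau<1$. Let $\theta=\theta^{(n)}$ be any sequence with $\theta_{\max}\le\delta_n/3$ and $\|\theta\|\ge1$. All tests $\psi^{(n)}$ satisfy
$$\limsup_n\inf_{\mathcal A_n(\tau)}\mathbb E\psi^{(n)}\le(1-\tau^2)^{-1/4}\Big(\limsup_n\mathbb E_{\theta\theta^T}\psi^{(n)}\Big)^{1/2}.$$
So uniformly consistent testing is impossible, even if the null vector $\theta$ is known.

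### The minimax power

Fix $\ell_n\to\infty$ with $\ell_n=o(n\delta_n^2)$. Let $\mathcal N_n^*$ and $\mathcal A_n^*(\tau)$ be the subclasses on which $\lambda_1\ge\ell_n$. For $\alpha\in(0,1)$ define
$$\beta_n(\tau,\alpha)=\sup\Big\{\inf_{\mathcal A_n^*(\tau)}\mathbb E\psi\ :\ \sup_{\mathcal N_n^*}\mathbb E\psi\le\alpha\Big\}.$$
Define $\beta_n^+$ in the same way, using only positive semidefinite (assortative) alternatives. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

For $\tau<1$, let $X\sim N(0,\sigma_e^2)$ and $Y\sim N(0,\sigma_o^2)$ be independent, where
$$\sigma_e^2=\sum_{m=4,6,\dots}\frac{\tau^{2m}}{2m},\qquad \sigma_o^2=\sum_{m=5,7,\dots}\frac{\tau^{2m}}{2m}.$$
Define $c_\alpha$ by $\mathbb P(e^X\cosh Y>c_\alpha)=\alpha$.

**Theorem 2 (exact minimax power).** For $0<\tau<1$,
$$\beta_n(\tau,\alpha)\to\mathbb P\big(e^{X+\sigma_e^2}\cosh(Y+\sigma_o^2)>c_\alpha\big),$$
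$$\beta_n^+(\tau,\alpha)\to\Phi\Big(\sqrt{-\tfrac12\log(1-\tau^2)-\tfrac{\tau^2}2-\tfrac{\tau^4}4}-z_\alpha\Big).$$
For $\tau\ge1$, both limits equal $1$.

Each limit is attained to within any $\varepsilon>0$ by a polynomial-time test that uses finitely many $U_m$. The limits are unchanged if the null is a single known $\theta\theta^T$ with $\theta_{\max}=o(\delta_n)$ and $\|\theta\|^2\ge2\ell_n$.

The second limit is the power curve that [BM] obtained for an Erdős–Rényi null against two symmetric blocks. Theorem 2 shows that nothing is lost by allowing $n$ unknown degree parameters and all assortative alternatives at once. The first limit is a different curve. It has no triangle term, because the least favourable alternatives cancel the triangle signal with many small eigenvalues.

**Corollary 3.** Let $\tau<1$, and suppose some $\theta$ as in the last sentence of Theorem 2 satisfies (1). Then the level-$\alpha$ SgnQ test has limiting worst-case power at most $\Phi(\tau^4/\sqrt8-z_\alpha)$ over $\mathcal A_n^*(\tau)$. This is strictly less than the minimax power.

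For example, at $\alpha=0.05$ this bound is below $0.1$ for all $\tau<1$, while the limiting minimax power tends to $1$ as $\tau\uparrow1$.

**Scope.** These are minimax statements. Particular alternatives can be detectable below the threshold [BMNN]. As in [JKL], edge probabilities tend to zero.

**Borrowed techniques.** We use colour coding [AYZ] as a proof device, where it acts like sample splitting. The lower bound adapts small-subgraph conditioning [J, MNS, B], with a truncated second moment [BMNN] and a sub-Gaussian estimate as in [PWBM].

## 3. Preliminaries

Asymptotic statements are proved along arbitrary sequences in the relevant class, so they hold uniformly. The order $m$ is fixed, and $C$ denotes constants depending only on $m$. We write $\|B\|$ for the operator norm, $B_{i\cdot}$ for the $i$th row, and $B^{\circ2}$ for the entrywise square. Since $B^{\circ2}$ is a submatrix of $B\otimes B$, we have $\|B^{\circ2}\|\le\|B\|^2$.

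For $\Omega\in\mathcal D_n$, set $\delta=\delta_n$, $a=\delta^2/K$, $\lambda=\lambda_1$, $W=A-\mathbb EA$, and
$$v=\mathbf 1^T\Omega\mathbf 1,\qquad \eta=\Omega\mathbf 1/\sqrt v,\qquad R=\Omega-\eta\eta^T,\qquad s=\max(1,\sqrt\lambda,\|R\|).$$
The matrix $R$ has rank at most $K$. Let $\rho_1,\rho_2,\dots$ be its eigenvalues in decreasing order of magnitude.

For $x\ge0$, put $b=\sum_i\theta_ix_i\pi_i$. Then
$$x^T\Omega x=b^TPb\ge\|b\|^2\ge(\theta^Tx)^2/K.$$
Taking $x=\theta$ and $x=\mathbf 1$ gives $\lambda\ge\|\theta\|^2/K$ and $v\ge\|\theta\|_1^2/K$. Combined with $\Omega_{ij}\le L\theta_i\theta_j$ and (2), these give
$$\Omega_{ij}\le a,\qquad \|\Omega_{i\cdot}\|^2\le a\lambda,\qquad \eta_i^2\le a. \tag{3}$$
It follows that
$$\lambda^2\le\|\Omega\|_F^2\le av,\qquad \operatorname{tr}\Omega\le\sqrt K\|\Omega\|_F\le\delta\sqrt v. \tag{4}$$
Since $\Omega-R=\eta\eta^T$ has rank one, Weyl's singular value inequalities give
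$$|\lambda_{k+1}|\le|\rho_k|,\qquad \big|\|\eta\|^2-\lambda\big|\le\|R\|. \tag{5}$$
Products of $W$ over distinct cycles are orthogonal, and each cycle appears $2m$ times in $C_m$. Therefore
$$\mathbb E\,C_m(W)^2=2m\,C_m(\Omega-\Omega^{\circ2})\le2m\operatorname{tr}\Omega^m. \tag{6}$$

**Colouring.** Give each vertex an independent uniform colour in $\mathbb Z_m\times\{0,1,2\}$, independently of $A$. Put $q=3m$. Let $D_j$ be the diagonal projection onto the vertices of colour $(j,0)$, and let $\mathbb E_c$ average over colours. For any matrices $Y_j$,
$$\sum_{i_1,\dots,i_m\text{ distinct}}\ \prod_{j}(Y_j)_{i_ji_{j+1}}=q^m\,\mathbb E_c\operatorname{tr}\prod_{j=1}^m(D_jY_jD_{j+1}). \tag{7}$$
Given the colours, the blocks $D_jWD_{j+1}$ are independent and have independent centred entries. Their matrices of entrywise variances lie entrywise between $0$ and $\Omega$, so they have norm at most $\lambda$.

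Let $W_1,\dots,W_l$ be independent matrices with independent centred entries and variance matrices $\Sigma_1,\dots,\Sigma_l$. For deterministic $B_1,\dots,B_l$, orthogonality of monomials gives
$$\mathbb E\big[\operatorname{tr}(B_1W_1\cdots B_lW_l)\big]^2=\operatorname{tr}(B_1^{\circ2}\Sigma_1\cdots B_l^{\circ2}\Sigma_l). \tag{8}$$

## 4. Expansion of the statistics

**Lemma 4.** Let $\Omega\in\mathcal D_n$. Let $B$ be deterministic and symmetric, with rank at most $K$. Let $r\ge\max(1,\sqrt\lambda,\|B\|)$. Suppose $|B_{ii}|\le a$ and $\|B_{i\cdot}\|^2\le6ar^2$ for all $i$. Then
$$\big\|C_m(B+W)-C_m(W)-\operatorname{tr}B^m\big\|_{L^2}\le C\delta r^m .$$

*Proof.* We first compare $C_m(B)$ with $\operatorname{tr}B^m$. Write the distinctness constraint as $\prod_{j<k}(1-1\{i_j=i_k\})$ and expand. The constant term gives $\operatorname{tr}B^m$.

In each other term, keep one equality constraint. Write each remaining constraint as $1\{i=i'\}=\mathbb E\,\epsilon_i\epsilon_{i'}$, with its own independent vector of random signs. The term becomes an average of sums $\sum_iX_{ii}Y_{ii}$. Here $X$ and $Y$ are products of $k$ and $m-k$ factors, with $1\le k\le m-k$, and each factor is a diagonal sign matrix times $B$.

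Since $m-k\ge2$,
$$\sum_i|Y_{ii}|\le\sum_i\|B_{i\cdot}\|^2r^{m-k-2}\le Kr^{m-k}.$$
If $k=1$, then $|X_{ii}|\le a$. If $k\ge2$, then $|X_{ii}|\le\|B_{i\cdot}\|^2r^{k-2}\le6ar^k$. Hence $|C_m(B)-\operatorname{tr}B^m|\le C\delta^2r^m$.

Now consider a term of $C_m(B+W)$ with $l$ factors $W$, where $1\le l\le m-1$. Apply (7) and condition on the colours. After a rotation, the trace is $\operatorname{tr}(B_1W_1\cdots B_lW_l)$. Each $B_j$ is a product of $k_j\ge0$ blocks of $B$, with $k_1\ge1$ and $\sum k_j=m-l$.

The entries of $B_1^{\circ2}$ sum to at most $Kr^{2k_1}$. By (3), every entry of $\Sigma_1B_2^{\circ2}\cdots\Sigma_l$ is at most
$$a\lambda^{l-1}\prod_{j\ge2}r^{2k_j}.$$
For $l=1$ this is the entry bound in (3). For $l\ge2$, use the row bound on $\Sigma_1$, the column bound on $\Sigma_l$, and operator norms in between.

By (8), the conditional second moment is at most $\delta^2\lambda^{l-1}r^{2(m-l)}\le\delta^2r^{2m}$. Jensen's inequality over the colours finishes the proof. ∎

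The lemma applies to $B=\Omega$ with $r=\max(1,\lambda)$. It also applies to $B=R$ with $r=s$. Indeed, (5) gives $\|\eta\|^2\le2s^2$, so (3) gives $|R_{ii}|\le a$ and $\|R_{i\cdot}\|\le(1+\sqrt2)\sqrt a\,s$.

**Proposition 5.** If $\Omega\in\mathcal D_n$ and $v\to\infty$, then for every $m\ge3$,
$$U_m=C_m(W)+\operatorname{tr}R^m+o_P(s^m).$$

*Proof.* By Lemma 4, it suffices to show that $U_m-C_m(R+W)=o_P(s^m)$.

**Step 1: decoupling.** Let $u_j$ and $\tilde u_j$ be $q$ times the indicator vectors of the colours $(j,1)$ and $(j,2)$. Then
$$U_m=q^m\,\mathbb E_c\operatorname{tr}\prod_{j=1}^mD_j\big[A-V^{-1}(Au_j)(A\tilde u_j)^T\big]D_{j+1}. \tag{9}$$
To see this, expand the product. The term indexed by $I$ is a sum over homomorphisms of $G_I$, and it prescribes a different colour for each vertex of $G_I$. These prescriptions hold with probability $q^{-m-2|I|}$ for an injective map and with probability zero otherwise.

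Put $\kappa=v/V$ and
$$f_j=\frac{\Omega(u_j-\mathbf 1)}{\sqrt v},\quad \tilde f_j=\frac{\Omega(\tilde u_j-\mathbf 1)}{\sqrt v},\quad g_j=\frac{D_jWu_j}{\sqrt v},\quad \tilde g_j=\frac{D_{j+1}W\tilde u_j}{\sqrt v}.$$
Diagonal entries of $A$ do not occur in (9), so its $j$th factor equals
$$D_j\big[R+W+\eta\eta^T-\kappa(\eta+f_j+g_j)(\eta+\tilde f_j+\tilde g_j)^T\big]D_{j+1}. \tag{10}$$
Given the colours, $f_j$ and $\tilde f_j$ are deterministic. The $3m$ objects $D_jWD_{j+1}$, $g_j$, $\tilde g_j$ use disjoint sets of vertex pairs. They are therefore independent, each with independent centred entries.

**Step 2: bilinear forms.** Condition on the colours. For a deterministic vector, put $N(x)=\|x\|$. For $x=g_j$ or $\tilde g_j$, put $N(x)=\|(\operatorname{Var}x_i)_i\|^{1/2}$.

Let $Y$ be a product of $k$ distinct blocks $D_j(R+W)D_{j+1}$, or a projection if $k=0$. Let $x,y$ be independent vectors of the above types. We claim that
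$$\mathbb E[(y^TYx)^2\mid\text{colours}]\le(2s)^{2k}N(x)^2N(y)^2. \tag{11}$$

Expand $y^TYx$ into $2^k$ terms $y^TB_0W_1B_1\cdots W_lB_lx$, where the $B_j$ are products of blocks of $R$. As in (8), a term with $l\ge1$ has second moment
$$h_y^T\Sigma_1B_1^{\circ2}\cdots\Sigma_lh_x.$$
Here $h_x=(B_lx)^{\circ2}$ if $x$ is deterministic, and $h_x=B_l^{\circ2}(\operatorname{Var}x_i)_i$ otherwise. In both cases $\|h_x\|\le\|B_l\|^2N(x)^2$, and the analogous bound holds for $h_y$. Since $\|\Sigma_j\|\le s^2$ and $\|R\|\le s$, the second moment is at most $s^{2k}N(x)^2N(y)^2$.

For $l=0$, the same calculation bounds the second moment by $\|B_0\|^2N(x)^2N(y)^2$. This proves (11).

**Step 3: sizes of the errors.** Put $\gamma=(\|\eta\|/\sqrt v)^{1/2}$. The $i$th coordinate of $g_j$ has variance at most $q^2\eta_i/\sqrt v$, so $N(g_j)\le q\gamma$.

By Hoeffding's inequality over the colours, the $i$th coordinate of $f_j$ has $L^{2m}$ norm at most $C\|\Omega_{i\cdot}\|/\sqrt v$. Minkowski's inequality and (4) then give
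$$(\mathbb E_c\|f_j\|^{2m})^{1/(2m)}\le C\delta.$$
The same bounds hold for $\tilde g_j$ and $\tilde f_j$.

Next, $\mathbb EV=v-\operatorname{tr}\Omega$ and $\operatorname{Var}V\le2v$. So (4) gives $\kappa-1=O_P(v^{-1/2})$. By (4) and (5),
$$\|\eta\|^2\le2s^2,\qquad \|\eta\|^2\le s(\sqrt\lambda+1)\le2sv^{1/4}.$$
Consequently
$$|1-\kappa|\,\|\eta\|^2=O_P(sv^{-1/4}),\qquad \gamma\|\eta\|\le(2s)^{3/4}v^{-1/16},\qquad \gamma^2\le\sqrt2\,sv^{-1/2}.$$
Thus each of the quantities
$$|1-\kappa|\,\|\eta\|^2,\quad \gamma\|\eta\|,\quad \delta\|\eta\|,\quad \gamma^2,\quad \gamma\delta,\quad \delta^2 \tag{12}$$
is $o_P(s)$.

**Step 4: conclusion.** The bracket in (10) is $R+W$ plus nine rank-one terms. One is $(1-\kappa)\eta\eta^T$. The others have the form $-\kappa xy^T$, where at least one of $x,y$ is of type $f$ or $g$.

Choosing $R+W$ in every factor gives $C_m(R+W)$, by (7). Consider any other choice, with $p\ge1$ rank-one factors $x_jy_j^T$. Pull out the scalars $\kappa$ and $1-\kappa$, which do not depend on the colours.

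The remaining trace is a product of $p$ conditionally independent bilinear forms. By (11), its conditional expected absolute value is at most
$$(2s)^{m-p}\prod_j N(x_j)N(y_j).$$
Average over the colours using Hölder's inequality, apply Markov's inequality, and restore the scalars. The term is $O_P(s^{m-p})$ times a product of $p$ quantities from (12). It is therefore $o_P(s^m)$. There are fewer than $10^m$ such terms. ∎

**Lemma 6.** Fix $3\le m_0\le M$. Suppose $\Omega\in\mathcal D_n$, $\lambda\to\infty$ and $\sum_{k\ge2}|\lambda_k|^{m_0}=o(\lambda^{m_0})$. Then the variables $C_m(W)/\sqrt{2m\lambda^m}$, $m_0\le m\le M$, converge jointly to independent standard normals.

*Proof.* We have $\operatorname{tr}\Omega^m\sim\lambda^m$ for $m\ge m_0$. Taking expectations in Lemma 4 gives $C_m(\Omega)\sim\lambda^m$. By (3) and (6), the variances tend to $1$. The means and covariances are zero. It remains to show that joint cumulants of each order $k\ge3$ tend to zero.

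Expand such a cumulant as a sum over $k$-tuples of cycles, of lengths $m_1,\dots,m_k$. The normalizing factor is a constant times $\lambda^{-\sum m_j/2}$. A tuple contributes only if its union $H$ is connected and every edge of $H$ is covered at least twice. In particular $e(H)\le\sum m_j/2$.

Since $|\mathbb EW_e^j|\le\Omega_e$ for $j\ge1$, the moment–cumulant formula bounds the tuple's contribution by a constant times $\prod_{e\in H}\Omega_e$. There are finitely many isomorphism types of tuples, so we may fix one.

If $H$ is a single $m$-cycle, the sum is $O(\lambda^m)=o(\lambda^{km/2})$.

Otherwise, $H$ is connected and bridgeless, so it is obtained from the first cycle by adding one or more ears. An ear is a path with new edges and new internal vertices, whose endpoints are already present and may coincide. Summing over the internal vertices of an ear of length $l$ gives at most
$$\max_{i,j}(\Omega^l)_{ij}\le a\lambda^{l-1},$$
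by (3). Removing the ears in reverse order bounds the sum by $O(a\lambda^{e(H)-1})=o(\lambda^{\sum m_j/2})$. ∎

## 5. The tests

### Proof of Theorem 1(a)

*Null.* By passing to subsequences, we may assume that $v$ is bounded or that $v\to\infty$.

If $v$ is bounded, the expected number of two-edge paths is at most $\|\theta\|^2\|\theta\|_1^2\le\delta v^{3/2}\to0$. Every $G_I$ contains such a path, so $U_m=0$ with probability tending to one.

If $v\to\infty$, put $x=\lambda^m$ and note that $R=0$. Proposition 5 and Lemma 4 give
$$U_m=C_m(W)+o_P(1+\sqrt x),\qquad C_m(A)=x+C_m(W)+o_P(1+x).$$
By (6), $|C_m(W)|\le m\sqrt x$ except with probability at most $2/m$. So, except with probability $2/m+o(1)$,
$$U_m\le m\sqrt x+\tfrac18(1+\sqrt x),\qquad C_m(A)\ge x-m\sqrt x-\tfrac18(1+x).$$
If $\sqrt x\le4m$, then $U_m<5m^2$. If $\sqrt x>4m$, then $C_m(A)\ge x/2$ and $U_m\le(m+1)\sqrt x$. In both cases the test accepts.

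*Alternative.* Since $\lambda\ge|\lambda_2|\ge\tau\sqrt\lambda$, we have $\lambda\ge\tau^2$. So $v\to\infty$ by (4). By (5), $s=\|R\|\ge\tau\sqrt\lambda$. As $m$ is even,
$$T:=\operatorname{tr}R^m\ge s^m\ge\tau^m\lambda^{m/2}\ge\tau^{2m}.$$
Also by (5), $\operatorname{tr}\Omega^m\le\lambda^m+T\le2\tau^{-2m}T^2$.

Proposition 5 gives $U_m=T+C_m(W)+o_P(T)$. By (6),
$$\mathbb P(|C_m(W)|>T/4)\le64m\,\tau^{-2m}.$$
Since $\mathbb EC_m(A)\le\operatorname{tr}\Omega^m$, Markov's inequality gives
$$\mathbb P\big(5m^2\sqrt{1+C_m(A)}\ge T/2\big)\le300m^4\tau^{-2m}.$$
Adding these two bounds gives the stated type II error.

For the last assertion, apply the bounds with $\tau_m=1+m^{-1/2}$. Both tend to zero as $m\to\infty$. Now let $m=m_n\to\infty$ sufficiently slowly. ∎

### The Gaussian experiment

Let $Z_3,Z_4,\dots$ be independent standard normals. For $\mu\in\ell^2$, put
$$\Lambda_\mu=\exp\Big(\sum_m\mu_mZ_m-\tfrac12\|\mu\|^2\Big).$$
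Since $\mathbb E\Lambda_\mu\Lambda_\nu=e^{\langle\mu,\nu\rangle}$, the map $\mu\mapsto\Lambda_\mu$ is continuous into $L^2$.

For a likelihood ratio $\Lambda$, the Neyman–Pearson lemma gives the optimal power
$$\mathrm{NP}_\alpha(\Lambda)=\sup_{0\le\psi\le1,\ \mathbb E\psi\le\alpha}\mathbb E[\Lambda\psi]=\min_{c\ge0}\{c\alpha+\mathbb E(\Lambda-c)_+\}. \tag{13}$$
This is continuous in $\alpha\in(0,1)$ and in $\Lambda\in L^1$.

Put $\nu_m=\tau^m/\sqrt{2m}$ for $m\ge3$. Put $\nu_3^\pm=0$ and $\nu_m^\pm=(\pm\tau)^m/\sqrt{2m}$ for $m\ge4$. For $\tau<1$, the mixture $\tfrac12(\Lambda_{\nu^+}+\Lambda_{\nu^-})$ is a constant multiple of $e^X\cosh Y$. The two limits in Theorem 2 are therefore
$$\mathrm{NP}_\alpha\big(\tfrac12(\Lambda_{\nu^+}+\Lambda_{\nu^-})\big)\qquad\text{and}\qquad \mathrm{NP}_\alpha(\Lambda_\nu).$$

### Proof of Theorem 2: attainability

Let $\hat\lambda=\|A\mathbf 1\|^2/V$. On the starred classes $v\to\infty$, by (4). Since $\mathbb E\|A\mathbf 1-\Omega\mathbf 1\|^2\le2v$,
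$$\hat\lambda^{1/2}=(1+o_P(1))\,(\|\eta\|+O_P(1)).$$
By (5), $\hat\lambda=O_P(\lambda+s)$. Moreover, $\hat\lambda/\lambda\to1$ in probability whenever $s=O(\sqrt\lambda)$.

For the general class, take $m_0=4$ and $h(x,y)=e^x+e^y$. For the semidefinite class, take $m_0=3$ and $h(x,y)=x$. In the second case $R$ is positive semidefinite, by the Cauchy–Schwarz inequality for the form $\Omega$.

Fix an even $M\ge6$ and define
$$\hat Z_m=\frac{U_m}{\sqrt{2m\hat\lambda^m}},\qquad S_\pm=\sum_{m=m_0}^M\frac{(\pm\tau)^m}{\sqrt{2m}}\hat Z_m .$$
The test rejects if
$$h(S_+,S_-)>c\qquad\text{or}\qquad \hat Z_{m_0}>b.$$
Fix $0<\alpha'<\alpha$. Choose $c$ so that the first event has probability $\alpha'$ when the $\hat Z_m$ are independent standard normals. Choose $b$ with $1-\Phi(b)<\alpha-\alpha'$. By Proposition 5 and Lemma 6, the test has level at most $\alpha$ on $\mathcal N_n^*$ for large $n$. It can be computed in time $n^{O(M)}$.

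Consider a sequence of alternatives. Put $T=\operatorname{tr}R^{m_0}=\sum_k|\rho_k|^{m_0}$. After passing to a subsequence, one of the following two cases holds.

*Case 1: $T/\lambda^{m_0/2}\to\infty$.* Eventually $s^{m_0}\le T$. By (5) and (6),
$$\operatorname{Var}C_{m_0}(W)\le2m_0(\lambda^{m_0}+T)=o(T^2).$$
Hence $U_{m_0}=(1+o_P(1))T$. Also $\hat\lambda^{m_0/2}=O_P(\lambda^{m_0/2}+\sqrt T)=o_P(T)$. So $\hat Z_{m_0}\to\infty$ in probability, and the power tends to one.

*Case 2: $T=O(\lambda^{m_0/2})$.* Now $s=O(\sqrt\lambda)$, and Lemma 6 applies by (5). Put $t_k=\rho_k/\sqrt\lambda$, so that $|t_1|\ge\tau$ by (5). Each sum $\sum_k|t_k|^m$ with $m\ge m_0$ is bounded. Proposition 5 gives
$$S_\pm=\xi_\pm+\sum_kF(\pm\tau t_k)+o_P(1),\qquad F(x)=\sum_{m=m_0}^M\frac{x^m}{2m},$$
where $(\xi_+,\xi_-)$ has the same Gaussian limit as $(S_+,S_-)$ has under the null.

In the semidefinite case all $t_k\ge0$, so $\sum_kF(\tau t_k)\ge F(\tau^2)$.

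In the general case,
$$F'(x)=\tfrac12x^3(1+x+\dots+x^{M-4}).$$
The last factor is positive on $\mathbb R$ because $M$ is even. Thus $F\ge0$, and $F$ increases as $x$ moves away from $0$ in either direction. If $t_1\ge\tau$, we obtain both inequalities
$$\sum_kF(\pm\tau t_k)\ge F(\pm\tau^2).$$
If $t_1\le-\tau$, they hold with the two right-hand sides exchanged.

These lower bounds are exactly the means of $S_\pm$ in the Gaussian experiment under $\nu$, $\nu^+$ or $\nu^-$ respectively. The function $h$ is nondecreasing in each argument. In the Gaussian experiment truncated at $M$, the test $h>c$ is the Neyman–Pearson test. In the general case it has equal power at $\nu^+$ and $\nu^-$, by symmetry.

So in both cases the limiting worst-case power is at least $\mathrm{NP}_{\alpha'}(\Lambda^{(M)})$, where $\Lambda^{(M)}$ is the relevant likelihood ratio truncated at $M$.

For $\tau<1$, let $M\to\infty$ and $\alpha'\uparrow\alpha$ to obtain the stated limits. For $\tau\ge1$, using only the even coordinates shows that
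$$\mathrm{NP}_{\alpha'}(\Lambda^{(M)})\ge\Phi\bigg(\Big(\sum_{m=4,6,\dots,M}\frac{\tau^{2m}}{2m}\Big)^{1/2}-z_{\alpha'}\bigg)\longrightarrow1 .$$
∎

## 6. Lower bounds

### The alternatives

Let $\theta$ satisfy $\theta_{\max}\to0$ and $\|\theta\|\ge1$, and put $u=\theta/\|\theta\|$. Fix nonzero $t_1,\dots,t_J\in(-1,1)$. Let $x=(x_1,\dots,x_J)$ consist of independent uniform vectors in $\{\pm1\}^n$. With $w_k=u\circ x_k$ (entrywise product), define
$$\Omega^x=\theta\theta^T+\|\theta\|\sum_kt_kw_kw_k^T .$$
Its entries are
$$\Omega^x_{ij}=\theta_i\theta_j\big(1+\chi^x_{ij}/\|\theta\|\big),\qquad \chi^x_{ij}=\sum_kt_kx_{ki}x_{kj}.$$

When $\sum|t_k|<\|\theta\|$, this is a block model with $2^J$ communities and degree vector $(1+\sum t_k/\|\theta\|)^{1/2}\theta$. It belongs to $\mathcal D_n$ for large $n$ in both situations that we need:

- $J=1$, $t_1>0$ and $\theta_{\max}\le\delta_n/3$. Here $L=1$, and (2) holds since $2\sqrt2<3$.
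- $\|\theta\|\to\infty$ and $\theta_{\max}=o(\delta_n)$. Here $L\to1$.

Let $\mathcal G$ be the event that the Gram matrix $\Gamma$ of $u,w_1,\dots,w_J$ satisfies $\|\Gamma-I\|\le\sqrt{\theta_{\max}}$. The diagonal entries of $\Gamma$ are $1$. The other entries have mean zero and variance $\sum u_i^4\le\theta_{\max}^2$. So $\mathbb P(\mathcal G)\to1$.

The nonzero eigenvalues of $\Omega^x$ are those of
$$\Gamma^{1/2}\operatorname{diag}(\|\theta\|^2,t_1\|\theta\|,\dots,t_J\|\theta\|)\,\Gamma^{1/2}.$$
By Ostrowski's theorem on congruent matrices, on $\mathcal G$ they equal $1+o(1)$ times these diagonal entries. Thus, uniformly on $\mathcal G$,
$$\lambda_1\sim\|\theta\|^2,\qquad |\lambda_2|/\sqrt{\lambda_1}\to t_*:=\max_k|t_k|. \tag{14}$$

Let $\mathbb P_0$ be the law of $A$ under $\theta\theta^T$. Let $\mathcal L_x$ be the likelihood ratio of $\Omega^x$ with respect to $\mathbb P_0$, and put $\mathcal L=\mathbb E_x[\mathcal L_x1_{\mathcal G}]$. For an independent copy $y$ of $x$, a direct Bernoulli calculation gives
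$$\mathbb E_0\mathcal L^2=\mathbb E\Big[1_{\{x,y\in\mathcal G\}}\prod_{i<j}(1+b_{ij})\Big],\qquad b_{ij}=H_{ij}\chi^x_{ij}\chi^y_{ij},\quad H_{ij}=\frac{u_iu_j}{1-\theta_i\theta_j}. \tag{15}$$
Expanding the geometric series shows that $H=uu^T+H_1$, where $H_1\succeq0$ and $\operatorname{tr}H_1=o(1)$.

For a uniform sign vector $\epsilon$ and a matrix $0\preceq B\prec I$,
$$\mathbb Ee^{\epsilon^TB\epsilon/2}=\mathbb Ee^{g^TB^{1/2}\epsilon}\le\mathbb Ee^{g^TBg/2}=\det(I-B)^{-1/2}. \tag{16}$$
Here $g$ is an independent standard Gaussian vector, and we used $\cosh z\le e^{z^2/2}$.

### Proof of Theorem 1(b)

Take $J=1$ and $t_1=t\in(\tau,1)$. By (14), $\Omega^x\in\mathcal A_n(\tau)$ on $\mathcal G$ for large $n$. With $\epsilon=x_1\circ y_1$, we have $\sum_{i<j}b_{ij}\le t^2\epsilon^TH\epsilon/2$. So (15) and (16) give
$$\mathbb E_0\mathcal L^2\le\det(I-t^2H)^{-1/2}\le(1-t^2\operatorname{tr}H)^{-1/2}=(1-t^2)^{-1/2}+o(1).$$
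For any test $\psi$,
$$\mathbb P(\mathcal G)\inf_{\mathcal A_n(\tau)}\mathbb E\psi\le\mathbb E_0[\psi\mathcal L]\le(\mathbb E_0\psi)^{1/2}(\mathbb E_0\mathcal L^2)^{1/2}.$$
Let $n\to\infty$ and then $t\downarrow\tau$. ∎

### The limiting likelihood ratio

From now on assume $\theta_{\max}=o(\delta_n)$ and $\|\theta\|^2\ge2\ell_n$. Such vectors exist, for example $\theta_i^2=2\ell_n/n$. For $m\ge3$ put
$$\mu_m=\frac{\sum_kt_k^m}{\sqrt{2m}},\qquad Z_{n,m}=\frac{C_m(A-\theta\theta^T)}{\sqrt{2m}\,\|\theta\|^m}.$$

**Lemma 7.** For every bounded continuous function $\varphi$ of finitely many coordinates,
$$\limsup_n\mathbb E_0\big(\mathcal L-\varphi(Z_n)\big)^2\le\mathbb E\big(\Lambda_\mu-\varphi(Z)\big)^2 .$$

*Proof.* We expand the square and treat its three terms.

**The term $\mathbb E_0\varphi(Z_n)^2$.** By Lemma 6 it tends to $\mathbb E\varphi(Z)^2$.

**The cross term.** Take any sequence $x\in\mathcal G$ and put $B=\Omega^x-\theta\theta^T$. This matrix has rank at most $J$, and it satisfies $|B_{ii}|\le J\theta_{\max}^2$ and $\|B_{i\cdot}\|\le J\theta_{\max}$. So Lemma 4 applies under $\Omega^x$, with $r=O(\|\theta\|)$.

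Also $\operatorname{tr}B^m=\|\theta\|^m(\sum_kt_k^m+o(1))$. By Lemma 6 and (14), the finite-dimensional laws of $Z_n$ under $\Omega^x$ converge to those of $Z+\mu$. Hence $\mathbb E_0[\mathcal L\varphi(Z_n)]\to\mathbb E[\Lambda_\mu\varphi(Z)]$.

**The term $\mathbb E_0\mathcal L^2$.** We show that it tends to $e^{\|\mu\|^2}=\mathbb E\Lambda_\mu^2$.

Put $N_{kl}=\sum_iu_ix_{ki}y_{li}$. By Lindeberg's theorem, these variables converge jointly to independent standard normals $g_{kl}$. We have
$$\sum_{i<j}u_iu_j\chi^x_{ij}\chi^y_{ij}=\tfrac12\sum_{k,l}t_kt_l(N_{kl}^2-1).$$
Replacing $u_iu_j$ by $H_{ij}$ adds a sum of orthogonal centred terms, with total variance $O(\theta_{\max}^4)$.

The sum $\sum_{i<j}b_{ij}^2$ has mean $\tfrac12(\sum_kt_k^2)^2+o(1)$. Its terms on disjoint pairs are independent, so its variance is $O(\sum_iu_i^4)=o(1)$. Finally, $\max|b_{ij}|\to0$.

Taylor expansion of the logarithm now shows that the integrand in (15) converges in law to
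$$\prod_{k,l}\exp\Big(\tfrac12t_kt_l(g_{kl}^2-1)-\tfrac14t_k^2t_l^2\Big).$$
The expectation of this limit is
$$\prod_{k,l}(1-t_kt_l)^{-1/2}e^{-t_kt_l/2-t_k^2t_l^2/4}=\exp\sum_{m\ge3}\frac{(\sum_kt_k^m)^2}{2m}=e^{\|\mu\|^2}.$$

It remains to check uniform integrability. Fix $y\in\mathcal G$ and put
$$\bar H=\sum_l\operatorname{diag}(y_l)H\operatorname{diag}(y_l)\succeq0.$$
By the definition of $\mathcal G$ and the decomposition of $H$, we have $\|\bar H\|\le1+o(1)$ and $\operatorname{tr}\bar H\le2J$. Moreover,
$$\sum_{i<j}b_{ij}=\tfrac12\sum_{k,l}t_kt_l\big[(x_k\circ y_l)^TH(x_k\circ y_l)-\operatorname{tr}H\big]\le\tfrac12t_*^2\sum_kx_k^T\bar Hx_k+J^2 .$$

Choose $p>1$ with $pt_*^2<1$. Use $1+b\le e^b$ and apply (16) to each $x_k$. The $p$th moment of the integrand, given $y$, is then at most
$$e^{pJ^2}\det(I-pt_*^2\bar H)^{-J/2}.$$
By the norm and trace bounds on $\bar H$, this is bounded uniformly in $y\in\mathcal G$ and large $n$. ∎

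### Proof of Theorem 2: optimality

Only $\tau<1$ needs proof. Take finitely many vectors $t$, each with $\tau<t_*<1$. By (14), the corresponding $\Omega^x$ lie in $\mathcal A_n^*(\tau)$ on $\mathcal G$, for large $n$. Let $\bar{\mathcal L}$ and $\bar\Lambda$ be the averages of the corresponding $\mathcal L$ and $\Lambda_\mu$.

Fix $\varepsilon>0$. Approximate each $\Lambda_\mu$ to within $\varepsilon$ in $L^2$ by a bounded continuous function of finitely many coordinates. Let $\bar\varphi$ be the average of these functions.

Let $\psi$ be any test with $\mathbb E_0\psi\le\alpha$, and let $c\ge0$. Lemmas 6 and 7 give
$$\begin{aligned}
\inf_{\mathcal A_n^*(\tau)}\mathbb E\psi&\le\mathbb E_0[\psi\bar{\mathcal L}]+o(1)\\
&\le c\alpha+\mathbb E_0(\bar\varphi(Z_n)-c)_++\varepsilon+o(1)\\
&\le c\alpha+\mathbb E(\bar\Lambda-c)_++2\varepsilon+o(1).
\end{aligned}$$
By (13), the limiting worst-case power is at most $\mathrm{NP}_\alpha(\bar\Lambda)$.

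For the semidefinite class, use the single vector $t=(r)$ with $\tau<r<1$. Then $\Omega^x\succeq0$, so the argument applies to that class. As $r\downarrow\tau$, we have $\mu\to\nu$ in $\ell^2$.

For the general class, use the two vectors
$$t^\pm=\pm\big(r,\underbrace{-rd^{-1/3},\dots,-rd^{-1/3}}_{d\text{ times}}\big).$$
Their Gaussian means are
$$\mu_m^\pm=\frac{(\pm r)^m}{\sqrt{2m}}\big(1+(-1)^md^{1-m/3}\big).$$
In particular $\mu_3^\pm=0$. Letting $d\to\infty$ and then $r\downarrow\tau$ gives $\mu^\pm\to\nu^\pm$ in $\ell^2$.

By continuity of (13), these upper bounds match the powers attained in Section 5. The argument used the level constraint only at the one matrix $\theta\theta^T$, which proves the last sentence of the theorem. ∎

### Proof of Corollary 3

Let $Q_n=C_4(A-A\mathbf 1\mathbf 1^TA/V)$. The SgnQ test rejects when
$$\frac{Q_n-2(\hat\lambda-1)^2}{\sqrt8\,(\hat\lambda-1)^2}\ge z_\alpha.$$
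Under a null satisfying (1), [JKL, Theorems 4.4 and 4.6] give $Q_n=C_4(W)+2\|\theta\|^4+o_P(\|\theta\|^4)$. So the statistic equals $Z_{n,4}+o_P(1)$ under $\mathbb P_0$.

Take $t=(r)$ with $\tau<r<1$. Since $\mathbb E_0\mathcal L^2$ is bounded, the same expansion holds under the measure $\mathcal L\,d\mathbb P_0$. Under that measure, $Z_{n,4}$ converges in law to $N(r^4/\sqrt8,1)$, by the proof of Lemma 7. Letting $r\downarrow\tau$ gives the stated bound.

In the Gaussian experiment, the test based on $X$ alone has power $\Phi(\sigma_e-z_\alpha)$. The limiting minimax power is at least this, and $\sigma_e>\tau^4/\sqrt8$. ∎
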